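\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title{Three-dimensional Lotka--Volterra competition with seasonal succession: a short proof of the index formula and the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Niu, Wang and Xie proved an index formula for the Poincar\'e map of the three-species Lotka--Volterra competition model with seasonal succession, and divided these maps into 33 stable classes. In classes 1--18 all orbits converge to boundary fixed points, and in classes 19--33 a positive fixed point exists. We give a short direct proof of these results. The index formula comes from adding the degrees of $id-\cP$ at eight points near the origin, one in each octant. The classes are counted by hand from three ratios of the parameters, and convergence is reduced to a monotone map of an arc. We use no earlier classification and no theory of planar homeomorphisms. We also show that all orbits converge in classes 19--25, without assuming that the positive fixed point is unique.
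\end{abstract}

\section{Introduction}\label{sec:1}

Many populations grow and compete during one part of the year and decline during the rest. Following the modeling approach of Klausmeier \cite{K}, Hsu and Zhao \cite{HZ} studied the case $n=2$ of the system
\begin{equation}\label{eq:model}
\frac{dx_i}{dt}=
\begin{cases}
-\mu_ix_i, & t\in[N\omega,\,N\omega+(1-\varphi)\omega),\\[3pt]
x_i\bigl(b_i-\sum_{j=1}^n a_{ij}x_j\bigr), & t\in[N\omega+(1-\varphi)\omega,\,(N+1)\omega).
\end{cases}
\end{equation}
Here $N\in\mathbb Z_+$, $1\le i\le n$, $0<\varphi<1$, and $\omega,\mu_i,b_i,a_{ij}>0$. The two time intervals are the bad season and the good season. When each species can survive alone, the Poincar\'e map $\cP$ has a carrying simplex, an invariant hypersurface that attracts every nonzero orbit \cite{NWX21}. See \cite{BM} for more general periodic systems.

For $n=3$, Niu, Wang and Xie \cite{NWX} obtained the index formula
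\begin{equation}\label{eq:intro}
\sum_{\theta\in\mathscr E_v}\ind(\cP,\theta)+2\sum_{\theta\in\mathscr E_s}\ind(\cP,\theta)+4\sum_{\theta\in\mathscr E_p}\ind(\cP,\theta)=1,
\end{equation}
in which the sums run over the axial, planar and positive fixed points. They showed that the maps with hyperbolic boundary fixed points fall into 33 classes. In classes 1--18 no positive fixed point exists and every orbit tends to a boundary fixed point. In classes 19--33 there is at least one positive fixed point.

The list of classes has a long history. It occurs in the work of E.~C.~Zeeman \cite{ECZ} on replicator equations (19 classes up to time reversal), of M.~L.~Zeeman \cite{MLZ} on autonomous competition, and of Jiang and Niu \cite{JN16,JN17} and Gyllenberg et al.\ \cite{GJNY} on explicit competitive maps. Formula \eqref{eq:intro} was proved for totally competitive maps in \cite{JN16}.

The proof in \cite{NWX} has four parts. The index formula is obtained by reflecting $\cP$ to all of $\R^3$ and comparing the local indices of the two maps. The dynamics in the coordinate planes is taken from \cite{HZ,NWX21}. The list of classes, and the absence of positive fixed points in the first 18, are transferred from the classification of Leslie--Gower maps \cite{JN17}. Convergence is deduced from a theorem on orientation preserving homeomorphisms of a disk \cite{RH}.

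We replace all four parts. The main tool is a one-line degree computation (Lemma \ref{lem:degree}), which we apply to two maps. Applied to $id-\cP$, it gives \eqref{eq:intro} (Theorem \ref{thm:index}). Applied to the integral of a solution over the good season, it gives the total index of the positive fixed points, for any number of species (Proposition \ref{prop:kappa}). This second application produces the boundary fixed points and decides whether a positive one exists. The 33 classes are then the possible sign patterns of a few expressions in three free variables (Theorem \ref{thm:count}). In classes 1--18 a separating hyperplane confines each limit set to an arc, which forces convergence (Theorem \ref{thm:dynamics}). Apart from textbook facts, we quote only the existence of the carrying simplex, which is needed even to state the classification. The index formula does not use it.

Several of the ideas are classical. Pushing boundary zeros into or out of the cone by a small perturbation is the method of Hofbauer's index theorem \cite{H}; we apply it in all octants and add the results. Uniqueness of a periodic coexistence state by a count of indices appears in Alvarez and Lazer \cite{AL}. The separation argument is standard for autonomous Lotka--Volterra systems \cite[Section 5.2]{HS}. Our count is in the spirit of \cite{ECZ}. Comparing a solution with its shift by one period goes back to de Mottoni and Schiaffino \cite{dMS}.

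Section \ref{sec:2} fixes the notation, Section \ref{sec:3} proves the index formula, and Section \ref{sec:4} proves the classification. Section \ref{sec:5} discusses the scope of the argument, and the Appendix lists the classes.

\section{Notation and preliminaries}\label{sec:2}

Let $\R^n_+$ be the nonnegative cone, with interior $\dot\R^n_+$ and boundary $\partial\R^n_+$. We write $x\le y$ if $y-x\in\R^n_+$, and $x\gg0$ if $x$ is positive, that is, $x\in\dot\R^n_+$. Put $|x|=\sum_i|x_i|$, $\one=(1,\dots,1)$ and $\cK_x=\{i:x_i>0\}$. Logarithms of vectors are taken coordinatewise. Let $A=(a_{ij})$. As in \cite{NWX}, we assume throughout that
\[
r_i:=b_i\varphi\omega-\mu_i(1-\varphi)\omega>0,\qquad i=1,\dots,n,
\]
and $\mathrm{CLVS}(n)$ denotes the set of the resulting Poincar\'e maps.

Let $\Psi(t,x)$ be the solution of \eqref{eq:model} with $\Psi(0,x)=x$. The map $\cP=\Psi(\omega,\cdot)$ is smooth and injective on an open neighborhood $W$ of $\R^n_+$. Its restriction to a coordinate face is a map of the same kind with fewer species. Integration of \eqref{eq:model} gives, for $x\in W$,
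\begin{equation}\label{eq:key}
\cP_i(x)=x_i\lambda_i(x),\qquad \lambda_i(x)=e^{\,r_i-(A\hat x)_i},\qquad \hat x:=\int_{(1-\varphi)\omega}^{\omega}\Psi(t,x)\,dt .
\end{equation}
If $\theta_j=0$, the $j$th row of $D\cP(\theta)$ has $\lambda_j(\theta)$ on the diagonal and zeros elsewhere. Hence the eigenvalues at a fixed point $\theta\in\R^n_+$ are those within its own face, together with the numbers $\lambda_j(\theta)$, $j\notin\cK_\theta$.

Let $x\in\R^n_+$. Then $\hat x\in\R^n_+$ and $\cK_{\hat x}=\cK_x$. In the good season each positive coordinate satisfies $(1/x_i)'\ge a_{ii}-b_i/x_i$, so $1/\cP_i(x)\ge a_{ii}(1-e^{-b_i\varphi\omega})/b_i$. Together with \eqref{eq:key}, this shows that
\begin{equation}\label{eq:proper}
\cP\text{ is bounded on }\R^n_+,\qquad\text{and}\qquad |\hat x|\to\infty\ \text{ as }|x|\to\infty\text{ in }\R^n_+ .
\end{equation}

By \cite{NWX21}, each $\cP\in\mathrm{CLVS}(3)$ has a \emph{carrying simplex}. This is a compact set $\Sigma\subset\R^3_+\setminus\{0\}$ with the following properties.
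\begin{itemize}
\item[(P1)] $\cP(\Sigma)=\Sigma$, and no two distinct points of $\Sigma$ are related by $\le$.
\item[(P2)] The map $x\mapsto x/|x|$ is a homeomorphism of $\Sigma$ onto $\{x\in\R^3_+:|x|=1\}$.
\item[(P3)] For each $x\in\R^3_+\setminus\{0\}$ there is $x'\in\Sigma$ with $|\cP^N(x)-\cP^N(x')|\to0$.
\end{itemize}
With $\Pi_k=\{x\in\R^3_+:x_k=0\}$, the boundary $\partial\Sigma$ is the union of the three arcs $\Sigma\cap\Pi_k$. We call them the \emph{edges}.

\section{The index formula}\label{sec:3}

We write $\deg(f,y,U)$ for the Brouwer degree, which is defined when $U$ is open and $U\cap f^{-1}(y)$ is compact \cite{GD}. The index $\ind(\cP,\theta)$ of an isolated fixed point is $\deg(id-\cP,0,B)$ for a small ball $B\subset W$ about $\theta$. It equals $\sgn\det(I-D\cP(\theta))$ when this determinant is nonzero. If the positive fixed points form a compact set, we put
\[
\kappa:=\deg(id-\cP,0,\dot\R^n_+).
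\]
If they are also isolated, $\kappa$ is the sum of their indices. For $n=3$, let $\mathscr E_v$, $\mathscr E_s$ and $\mathscr E_p$ be the sets of fixed points in $\R^3_+$ with exactly one, two and three positive coordinates.

\begin{theorem}[Index formula]\label{thm:index}
Let $\cP\in\mathrm{CLVS}(3)$, and suppose that no fixed point in $\partial\R^3_+$ has the eigenvalue $1$. Then
\begin{equation}\label{eq:index}
\sum_{\theta\in\mathscr E_v}\ind(\cP,\theta)+2\sum_{\theta\in\mathscr E_s}\ind(\cP,\theta)+4\kappa=1 .
\end{equation}
In particular, \eqref{eq:intro} holds if the positive fixed points are isolated.
\end{theorem}

The proof rests on the following observation.

\begin{lemma}\label{lem:degree}
Let $f:\R^n_+\to\R^n$ be continuous. Assume that $f_i(x)=0$ whenever $x_i=0$, and that $\sum_if_i(x)\to+\infty$ as $|x|\to\infty$. If $y\in\R^n$ has no zero coordinate, then $\deg(f,y,\dot\R^n_+)$ is $1$ for $y\gg0$ and $0$ otherwise.
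\end{lemma}

\begin{proof}
The solutions of $(1-s)f(x)+sx=y$, $0\le s\le1$, form a compact set that misses $\partial\R^n_+$, so $f$ has the same degree as the identity.
\end{proof}

By \eqref{eq:key} and \eqref{eq:proper}, the lemma applies both to $id-\cP$ and to $x\mapsto\hat x$.

\begin{proof}[Proof of Theorem \ref{thm:index}]
Let $f=id-\cP$. Its zeros in $\R^3_+$ form a compact set. Those on the boundary are nondegenerate, so they are finite in number and $\mathscr E_p$ is compact.

Let $y$ be one of the eight points $(\pm\varepsilon,\pm\varepsilon,\pm\varepsilon)$, with $\varepsilon>0$ small. Since $f$ is proper on $\R^3_+$, all solutions of $f(x)=y$ in $\R^3_+$ lie near zeros of $f$. The solutions near $\mathscr E_p$ contribute $\kappa$ to $\deg(f,y,\dot\R^3_+)$. Near a boundary zero $\theta$, the inverse function theorem gives exactly one solution $x\in W$, and its local degree is $\ind(\cP,\theta)$. For $j\notin\cK_\theta$ we have $y_j=x_j(1-\lambda_j(x))$ and $\lambda_j(\theta)\ne1$. Hence $x\gg0$ if and only if
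\[
\sgn y_j=\sgn(1-\lambda_j(\theta))\quad\text{for all }j\notin\cK_\theta .
\]
Exactly $2^{\#\cK_\theta}$ of the eight points satisfy this condition. By Lemma \ref{lem:degree} the eight degrees add up to $1$, and therefore
\[
\ind(\cP,0)+2\sum_{\theta\in\mathscr E_v}\ind(\cP,\theta)+4\sum_{\theta\in\mathscr E_s}\ind(\cP,\theta)+8\kappa=1 .
\]
The three eigenvalues at $0$ are $e^{r_i}>1$, so $\ind(\cP,0)=-1$, and \eqref{eq:index} follows.
\end{proof}

The second application of Lemma \ref{lem:degree} evaluates $\kappa$.

\begin{proposition}\label{prop:kappa}
Let $\cP\in\mathrm{CLVS}(n)$, and suppose that $Ay=r$ has no solution in $\partial\R^n_+$. If it has no positive solution, then $\cP$ has no positive fixed point. If it has one, then $\kappa=\sgn\det A\ne0$.
\end{proposition}

\begin{proof}
By \eqref{eq:key}, a point $x\gg0$ is fixed if and only if $A\hat x=r$. This gives the first claim. Now let $y\gg0$ solve $Ay=r$. Then $\det A\ne0$, because a line of solutions through $y$ would meet $\partial\R^n_+$. For $x\gg0$, corresponding coordinates of $x-\cP(x)$ and $A(\hat x-y)$ have the same sign. So the linear homotopy between these two maps has the same zero set $\{x:\hat x=y\}$ at all times, and this set is compact. Thus $\kappa=\sgn\det A\cdot\deg(x\mapsto\hat x,\,y,\,\dot\R^n_+)=\sgn\det A$.
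\end{proof}

\section{Dynamics of the three-species model}\label{sec:4}

We begin with the facts that we need about one and two species.

\begin{lemma}\label{lem:low}
Let $n\le2$, and suppose that $\det A\ne0$ and $A^{-1}r\gg0$. Then $\cP$ has exactly one positive fixed point. One of its eigenvalues lies in $(0,1)$. If $n=2$, the other is a number $\rho>0$ with $\sgn(1-\rho)=\sgn\det A$.
\end{lemma}

\begin{proof}
Let $\theta$ be any positive fixed point and $x(t)=\Psi(t,\theta)$. In the coordinates $\log x$, the variational equation is $\xi'=0$ in the bad season and $\xi'=-A\diag(x(t))\xi$ in the good season. Its monodromy matrix $M$ is similar to $D\cP(\theta)$, and $0<\det M<1$ by Liouville's formula. This gives the eigenvalue for $n=1$.

For $n=2$, the good-season equation for $(\xi_1,-\xi_2)$ has positive off-diagonal coefficients. By Perron's theorem, $M$ has a dominant eigenvalue $\rho>0$, and there is a solution with $\xi(\omega)=\rho\,\xi(0)$ and $\xi_1>0>\xi_2$ on $[0,\omega]$. The other eigenvalue lies in $(0,1)$, since $0<\det M<1$. In the good season,
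\[
(a_{22}\xi_1-a_{12}\xi_2)'=-(\det A)\,x_1\xi_1 .
\]
The expression $a_{22}\xi_1-a_{12}\xi_2$ is positive and is multiplied by $\rho$ over one period. So $\sgn(1-\rho)=\sgn\det A$.

In both cases every positive fixed point has index $\sgn\det A$. By Proposition \ref{prop:kappa} there is exactly one.
\end{proof}

\subsection{Classification by the boundary dynamics}

From now on $n=3$, and $i,j,k$ are distinct indices. Let $C=(c_{ij})=\diag(r)^{-1}A$, so that $Ay=r$ reads $Cy=\one$. Put
\[
g_{ij}=c_{ii}-c_{ji},\qquad s_k=\frac{g_{ik}}{g_{ij}}+\frac{g_{jk}}{g_{ji}}-1,
\]
where $s_k$ is used only when all $g_{ij}\ne0$. The parameter $\gamma_{ij}=a_{ii}r_j-a_{ji}r_i$ of \cite{NWX} equals $r_ir_jg_{ij}$.

\begin{lemma}\label{lem:boundary}
Let $\cP\in\mathrm{CLVS}(3)$.
\begin{itemize}
\item[\rm(i)] The $i$th axis contains exactly one nonzero fixed point $q_i$. Its eigenvalue along the axis lies in $(0,1)$, and $\log\lambda_j(q_i)$ has the sign of $g_{ij}$.
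\item[\rm(ii)] Let all $g_{ij}\neq0$. Then $\Pi_k$ contains a point $v_k\in\mathscr E_s$ if and only if $g_{ij}g_{ji}>0$, and this point is unique. Its eigenvalues within $\Pi_k$ are a number in $(0,1)$ and a number $\rho>0$ with $\sgn(1-\rho)=\sgn g_{ij}$. Moreover, $\log\lambda_k(v_k)$ has the sign of $g_{ij}s_k$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Apply Lemma \ref{lem:low}. The nonzero coordinate of $\hat q_i$ is $1/c_{ii}$, so $\log\lambda_j(q_i)=r_jg_{ij}/c_{ii}$.

(ii) For $y\in\Pi_k$ we have $(Cy)_i-(Cy)_j=g_{ij}y_i-g_{ji}y_j$. So $(Cy)_i=(Cy)_j=1$ has a solution with $y_i,y_j>0$ if and only if $g_{ij}g_{ji}>0$. By \eqref{eq:key}, this condition is necessary for $v_k$ to exist. If it holds, the minor $c_{ii}c_{jj}-c_{ij}c_{ji}=c_{ii}g_{ji}+c_{ij}g_{ij}$ has the sign of $g_{ij}$, and Lemma \ref{lem:low} applies. Finally, $y=\hat v_k$ satisfies $g_{ij}y_i=g_{ji}y_j$, whence
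\[
r_k^{-1}\log\lambda_k(v_k)=(Cy)_i-(Cy)_k=g_{ik}y_i+(g_{jk}-g_{ji})y_j=g_{ij}y_is_k. \qedhere
\]
\end{proof}

The map $\cP$ is called \emph{stable} if its fixed points on $\partial\Sigma$ are hyperbolic. By Lemma \ref{lem:boundary}, this means that all $g_{ij}\ne0$, and that $s_k\ne0$ whenever $v_k$ exists.

Let $\cP$ be stable. It acts on the edge from $q_i$ to $q_j$ as an increasing homeomorphism. By \eqref{eq:key}, $q_i$ repels along this edge if $g_{ij}>0$ and attracts along it if $g_{ij}<0$. If $v_k$ exists, it is the only other fixed point of the edge, so along the edge it attracts if $g_{ij}>0$ and repels if $g_{ij}<0$. Transversally to the edge, $v_k$ repels if $\lambda_k(v_k)>1$ and attracts if $\lambda_k(v_k)<1$. Each boundary fixed point thus has two directions on $\Sigma$. It is a \emph{saddle} if it attracts in one and repels in the other. Lemma \ref{lem:boundary} shows that
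\[
q_i\text{ is a saddle}\iff g_{ij}g_{ik}<0,\qquad\qquad v_k\text{ is a saddle}\iff s_k>0 .
\]
It also shows that saddles have index $-1$ and that the other fixed points on $\partial\Sigma$ have index $1$. Suppose there are $m$ planar fixed points, $\alpha$ axial saddles and $\beta$ planar saddles. Then \eqref{eq:index} reads $(3-2\alpha)+2(m-2\beta)+4\kappa=1$, that is,
\begin{equation}\label{eq:kappa}
\kappa=\beta+\tfrac12(\alpha-m-1).
\end{equation}

\begin{definition}[\cite{NWX}]
Two stable maps are \emph{equivalent} if, after a renumbering of the species, the same points $q_i$, $v_k$ exist for both, and corresponding points attract and repel in the same directions on the carrying simplex.
\end{definition}

A stable class is therefore a realizable choice of signs for the six numbers $g_{ij}$ and for those $s_k$ with $g_{ij}g_{ji}>0$, up to renumbering.

\begin{theorem}\label{thm:count}
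The set $\mathrm{CLVS}(3)$ has exactly $33$ stable equivalence classes, namely those in Table \ref{tab}. One has $\kappa=0$ in classes 1--18, $\kappa=-1$ in classes 19--25, and $\kappa=1$ in classes 26--33.
\end{theorem}

\begin{proof}
Any six real numbers $g_{ij}$ occur. Indeed, take $\omega=2$, $\varphi=\frac12$, $\mu_i=1$ and $b_i=2$, so that $r=\one$, and let $a_{ii}=R$ and $a_{ji}=R-g_{ij}$ with $R$ large. In terms of the ratios $u_1=g_{13}/g_{12}$, $u_2=g_{21}/g_{23}$ and $u_3=g_{32}/g_{31}$, we have
\[
s_1=u_2+\frac1{u_3}-1,\qquad s_2=u_3+\frac1{u_1}-1,\qquad s_3=u_1+\frac1{u_2}-1 .
\]
The signs of the $g_{ij}$ fix the signs of the $u_i$ and leave $|u_1|,|u_2|,|u_3|$ arbitrary. To an edge with a planar fixed point we attach the common sign of $g_{ij}$ and $g_{ji}$. Every other edge is an arrow from its repelling end to its attracting end.

\smallskip
\emph{Case $m=0$.} The three arrows either form a cycle or do not. This gives $2$ classes.

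\smallskip
\emph{Case $m=1$.} Let $v_3$ exist. Up to exchanging species $1$ and $2$, the signs of the $g_{ij}$ are determined by the sign of the edge of $v_3$ and by the number of negative terms among $u_1,u_2$. If both terms are negative, then $s_3<0$. Otherwise $s_3$ takes either sign. This gives $2(2+2+1)=10$ classes.

\smallskip
\emph{Case $m=2$.} There is exactly one numbering with $g_{23}>0>g_{32}$. The signs of $u_2,u_3$ then record the signs of the edges of $v_3,v_2$, and $u_1u_2u_3<0$. If $u_2,u_3<0$, then $u_1<0$ and $s_2,s_3<0$. If $(u_2,u_3)$ has signs $(+,+)$, $(-,+)$ or $(+,-)$, take $u_1=-1$, $2$ or $\frac12$, respectively. Then $|u_2|$ and $|u_3|$ can be chosen to give $s_3$ and $s_2$ any signs. This gives $1+3\cdot4=13$ classes.

\smallskip
\emph{Case $m=3$.} At least two edges have the same sign, which may be $+$ or $-$. Let them meet at $q_1$. Exchanging species $2$ and $3$ inverts $u_1$, so we may assume $u_1\ge1$. If the third edge has the opposite sign, then $u_2,u_3<0$. Hence $s_1,s_2<0$, while $s_3$ takes either sign. If the third edge has the same sign, then all $u_i>0$. Hence $s_2+s_3>u_1+1/u_1-2\ge0$, and likewise for the other pairs, so at most one $s_k$ is negative. Both possibilities occur, at $u=(1,1,1)$ and $u=(1,\frac13,3)$. This gives $2(2+2)=8$ classes.

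\smallskip
The total is $2+10+13+8=33$. Table \ref{tab} lists these classes, with $\kappa$ computed from \eqref{eq:kappa}.
\end{proof}

\subsection{Dynamics on the carrying simplex}

We write $x^{(N)}=\cP^N(x)$.

\begin{lemma}\label{lem:arc}
Let $\cP$ be stable and $x\in\R^3_+\setminus\{0\}$. Suppose that either $x\in\partial\R^3_+$, or $x\gg0$ and $\nu\cdot\log x^{(N)}\to-\infty$ for some $\nu\in\R^3$ with $\nu\cdot r=0$. Then $x^{(N)}$ converges to a fixed point on $\partial\Sigma$.
\end{lemma}

\begin{proof}
In the second case some coordinate of $\nu$, say $\nu_3$, is nonpositive. The orbit is bounded, so $\nu_3\log x_3^{(N)}$ is bounded below, and therefore $\min\{x_1^{(N)},x_2^{(N)}\}\to0$. In both cases we may thus assume that the limit set of the orbit lies in the arc $J=\Sigma\cap(\Pi_1\cup\Pi_2)$. The map $\cP:J\to J$ is injective and fixes the endpoints, so it preserves the natural order $\prec$ of $J$. It has finitely many fixed points.

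Suppose that $a\prec b$ are limit points of the orbit, and choose a nonfixed point $c$ strictly between them. After reversing the order and exchanging $a$ and $b$ if necessary, we have $\cP(c)\prec c$. Choose $p_N\in J$ with $|p_N-x^{(N)}|\to0$. Then $|p_{N+1}-\cP(p_N)|\to0$. If $p_N\prec c$, then $\cP(p_N)\prec\cP(c)\prec c$, and so $p_{N+1}\prec c$ provided that $N$ is large. Since $a$ is a limit point, it follows that $p_N\prec c$ for all large $N$. Then $b$ is not a limit point, a contradiction. So the orbit converges, and its limit is fixed.
\end{proof}

\begin{theorem}\label{thm:dynamics}
A map in classes 1--18 has no positive fixed point, and each of its nonzero orbits converges to a fixed point on $\partial\Sigma$. A map in classes 19--33 has a positive fixed point.
\end{theorem}

\begin{proof}
In classes 19--33 we have $\kappa\ne0$, so a positive fixed point exists.

For a stable map, $Ay=r$ has no solution in $\partial\R^3_+$. Such a solution would be some $\hat q_i$ or $\hat v_k$, and that fixed point would have the eigenvalue $1$. In classes 1--18 we have $\kappa=0$. By Proposition \ref{prop:kappa}, $Ay=r$ then has no solution in $\R^3_+$, and $\cP$ has no positive fixed point.

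It follows that the line $\R r$ misses the compact convex set $\{Ay:y\ge0,\ |y|=1\}$. Separating the two, we find $\nu$ with $\nu\cdot r=0$ and $\nu\cdot Ay\ge|y|$ for all $y\ge0$. For $x\gg0$, iteration of \eqref{eq:key} gives
\[
\log x^{(N)}=\log x+Nr-AS_N,\qquad S_N=\sum_{l=0}^{N-1}\widehat{x^{(l)}}\ge0 .
\]
The left side is bounded above, so $|S_N|\to\infty$. Hence $\nu\cdot\log x^{(N)}\le\nu\cdot\log x-|S_N|\to-\infty$. Lemma \ref{lem:arc} now applies to every nonzero orbit.
\end{proof}

\subsubsection{Global dynamics in classes 19--25}

The proof of the classification is complete, and the next result is a supplement to it. In \cite{NWX} it is derived from a theorem on planar homeomorphisms \cite{NRH}, under the hypothesis that the positive fixed point is unique. Neither is needed.

\begin{proposition}\label{prop:1925}
In classes 19--25 every orbit converges to a fixed point.
\end{proposition}

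\begin{proof}
Since $\kappa=-1$, Proposition \ref{prop:kappa} gives $\det C<0$ and a vector $y\gg0$ with $Cy=\one$. By (P3) and Lemma \ref{lem:arc}, it is enough to treat a nonfixed point $x\gg0$ of $\Sigma$. Put
\[
d(t)=\Psi(t+\omega,x)-\Psi(t,x),\qquad Z(t)=\diag(r)^{-1}\log\Psi(t,x),\qquad z(t)=Z(t+\omega)-Z(t).
\]
Then $\sgn z_i=\sgn d_i$. Also $z'=0$ in bad seasons and $z'=-Cd$ in good seasons. By Kamke's comparison theorem \cite[Chapter 3]{S}, two solutions of a competitive system that are related by $\le$ at some time are so related at all earlier times. Thus (P1) gives $\min_iz_i(t)<0<\max_iz_i(t)$ for all $t\ge0$. In particular, $z$ defines a curve that avoids the origin in the plane $E=\R^3/\R\one$. We orient $E$ by $\det(\one,\cdot,\cdot)$.

Consider a change of sign, from $\eta\in\{\pm1\}$ to $-\eta$, in the cyclic sequence $g_{13},g_{12},g_{21},g_{23},g_{32},g_{31}$. We claim that it gives a line $\R\zeta\subset E$ on which the angular velocity of $z$ has sign $\eta$ during good seasons. Write $\ell=\det(\one,\zeta,\cdot)$, and let $C_1,C_2,C_3$ be the columns of $C$. The angular velocity is unchanged by $(z,d)\mapsto(-z,-d)$. So we may assume that $z$ is a positive multiple of $\zeta$ in $E$, and we must show that $\ell(z')=-\sum_jd_j\ell(C_j)$ has sign $\eta$. Up to a cyclic renumbering there are two cases.
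\begin{itemize}
\item[(a)] The change is from $g_{12}$ to $g_{21}$. Take $\zeta=(0,0,1)$, so that $\ell(w)=w_1-w_2$. Then $\ell(C_1)=g_{12}$ and $\ell(C_2)=-g_{21}$ have sign $\eta$. Since $\sum_jy_j\ell(C_j)=\ell(\one)=0$, the number $\ell(C_3)$ has sign $-\eta$. As $z_1=z_2<z_3$, we have $d_1,d_2<0<d_3$.
\item[(b)] The change is from $g_{21}$ to $g_{23}$. Take $\zeta=C_2=c_{22}\one-(g_{21},0,g_{23})$. From $\one=Cy$ we get $\ell(C_1)=-y_3\det C>0$, $\ell(C_2)=0$ and $\ell(C_3)=y_1\det C<0$. Here $z_1-z_2$ has sign $-\eta$ and $z_3-z_2$ has sign $\eta$, so $d_1$ has sign $-\eta$ and $d_3$ has sign $\eta$.
\end{itemize}
In both cases the claim follows. Different changes give different lines, because a line determines which two coordinates are equal, or which one lies strictly between the others.

In classes 19--25 the $g_{ij}$ take both signs, so there is a change with $\eta=1$ and a change with $\eta=-1$. Their lines cut $E$ into four sectors. Whenever $z$ crosses one of the lines, it enters a sector that it cannot leave through either side. Hence the two corresponding functions $\ell_\pm(z(t))$ eventually have constant signs, and the sequences $\ell_\pm(Z(N\omega))$ are eventually monotone.

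If one of these sequences is unbounded, Lemma \ref{lem:arc} applies, because $\ell_\pm(\one)=0$. Otherwise $Z(N\omega)$ converges in $E$, that is, $Z(N\omega)-h_N\one\to p$ for some $p\in\R^3$ and real numbers $h_N$. These numbers are bounded, since $\Sigma$ is compact and $0\notin\Sigma$. All limit points of the orbit therefore lie on the totally ordered curve $h\mapsto(e^{r_i(p_i+h)})_{i}$. By (P1) there is only one.
\end{proof}

\section{Discussion}\label{sec:5}

The weights in the index formula count octants. The image under $id-\cP$ of the part of the cone near a boundary fixed point $\theta$ fills $2^{\#\cK_\theta}$ of the eight octants near the origin. The proof of Theorem \ref{thm:index} works without change for $n$ species and gives
\[
\sum_{\theta=\cP(\theta)\in\partial\R^n_+}2^{\#\cK_\theta}\ind(\cP,\theta)+2^n\kappa=1 .
\]
The classification needs no explicit expression for $\cP$, because \eqref{eq:key} is linear in $\hat x$ after taking logarithms and $x\mapsto\hat x$ has degree one on each open face.

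Theorems \ref{thm:index}, \ref{thm:count} and \ref{thm:dynamics} give the index formula and the classification of \cite{NWX} in full. That paper also draws several corollaries from further external criteria. They concern the stability of the heteroclinic cycle in class 27 and, when the positive fixed point is unique, its invariant manifolds in classes 19--25 and its global stability in class 33. We neither use nor reprove these corollaries.

\appendix
\section{The stable equivalence classes}

Each row of Table \ref{tab} is a sign pattern of the $g_{ij}$, or equivalently of the $\gamma_{ij}$, up to renumbering. The four blocks are the four cases in the proof of Theorem \ref{thm:count}. The class numbers are those of \cite{NWX}. So are the representatives, except that species $1$ and $3$ are exchanged in classes 14 and 19, and species $2$ and $3$ are exchanged in classes 22 and 26.

\begin{table}[ht]
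\centering
\caption{The 33 classes. The brackets after a class number list the indices $k$ for which $v_k$ is a saddle ($s_k>0$). All other planar fixed points have $s_k<0$.}\label{tab}
\medskip
\begin{tabular}{cccccc cc lll}
\toprule
$g_{12}$&$g_{13}$&$g_{21}$&$g_{23}$&$g_{31}$&$g_{32}$&$m$&$\alpha$&$\kappa=-1$&$\kappa=0$&$\kappa=1$\\
\midrule
$-$&$-$&$+$&$+$&$+$&$-$&0&1& &1& \\
$+$&$-$&$-$&$+$&$+$&$-$&0&3& & &27\\
\midrule
$+$&$+$&$+$&$+$&$-$&$-$&1&0&23&7\,[3]& \\
$-$&$-$&$-$&$-$&$+$&$+$&1&0&19&13\,[3]& \\
$+$&$+$&$+$&$-$&$-$&$+$&1&2& &5&29\,[3]\\
$-$&$-$&$-$&$+$&$+$&$-$&1&2& &2&28\,[3]\\
$+$&$+$&$-$&$+$&$-$&$+$&1&2& &6& \\
$-$&$-$&$+$&$-$&$+$&$-$&1&2& &3& \\
\midrule
$+$&$+$&$+$&$+$&$-$&$+$&2&1&24&9\,[3],\ 10\,[1]&31\,[1,3]\\
$-$&$-$&$-$&$-$&$+$&$-$&2&1&20&15\,[3],\ 16\,[1]&30\,[1,3]\\
$+$&$+$&$+$&$-$&$-$&$-$&2&1&22&8\,[3],\ 14\,[1]&26\,[1,3]\\
$+$&$-$&$+$&$-$&$+$&$-$&2&3& &4& \\
\midrule
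$+$&$+$&$+$&$-$&$+$&$-$&3&2&25&11\,[2]& \\
$-$&$-$&$-$&$+$&$-$&$+$&3&2&21&17\,[2]& \\
$+$&$+$&$+$&$+$&$+$&$+$&3&0& &12\,[1,2]&33\,[1,2,3]\\
$-$&$-$&$-$&$-$&$-$&$-$&3&0& &18\,[1,2]&32\,[1,2,3]\\
\bottomrule
\end{tabular}
\end{table}

\end{document}
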